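\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,nicefrac}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\NF}{\mathtt{NF}}
\newcommand{\np}{\mathrm{np}}
\newcommand{\dpp}{\mathit{dp}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Proc}{\operatorname{Proc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ito}{\mathrel{\smash{\stackrel{\mathsf{i}}{\to}}}}
\newcommand{\half}{\nicefrac{1}{2}}
\newcommand{\fs}[1]{\mathsf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}\ }{\qed\par\medskip}

\title{Proving Soundness of the Probabilistic\\ Dependency Pair Framework Using Threads}
\author{Claude}
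\date{Autonomous unpublished manuscript}
\titlerunning{Soundness of the Probabilistic DP Framework Using Threads}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The dependency pair framework of Kassing and Giesl proves almost-sure innermost termination of probabilistic term rewrite systems. We give a short, self-contained proof of its chain criterion and of all five processors. By following a single line of function calls through each infinite run, we reduce their soundness to the familiar arguments on non-probabilistic chains.
\end{abstract}

\section{Introduction}

\emph{Dependency pairs} (DPs) \cite{AG00,GTSF06} split the termination proof for a term rewrite system (TRS) into independent parts. A \emph{chain criterion} turns the TRS into a DP problem, and \emph{processors} simplify such problems. For the basic processors, soundness takes only a few lines: given an infinite chain, one checks that some suffix of it is a chain of one of the simplified problems.

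In \emph{probabilistic} TRSs (PTRSs) \cite{ADY20,BG05,BK02}, the result of a rewrite step is chosen at random, and one asks for \emph{almost-sure termination} (AST), i.e., termination with probability~$1$. Kassing and Giesl \cite{KG23} developed a DP framework for innermost AST of PTRSs, based on the dependency tuples of \cite{NEG13}. Their main result is the correctness of this framework, which consists of a chain criterion and five processors. Here, chains become trees whose nodes carry many pending calls at once, and the proofs are long. They use three lemmas on the transformation of such trees (the P-Partition, Splitting, and Starting Lemma). On top of these, they need a nested induction over the components of the dependency graph, separate relabelings of trees for different processors, and a construction of ``witness sets'' for the reduction pair processor. The later \emph{annotated} DPs \cite{KDG24,KG24,KG25} make the chain criterion complete and easier to prove, but they change the notion of DP problems. The partition argument and the composition of components reappear there (see the proofs in \cite{KDG24,KG24}).

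We show that the short classical arguments also suffice for the framework of \cite{KG23}. Every infinite run of a chain tree contains an ordinary infinite chain, which we call a \emph{thread}. Our \emph{thread criterion} states that parts of a DP problem may be deleted if almost every infinite run has a thread that does not use them. The probabilistic reasoning is essentially confined to two elementary lemmas. One allows us to relax the definition of chain trees, and the other bounds the number of strictly decreasing steps. In this way we obtain all soundness and completeness theorems of \cite{KG23} under their original hypotheses. No lemma of \cite{KG23} and no convergence theorem for martingales is assumed.

Sect.~\ref{sec:dp} fixes the notation for ordinary DPs. Sect.~\ref{sec:ptrs} treats PTRSs and the counting of decreasing steps. In Sect.~\ref{sec:pdp} we introduce relaxed trees and threads, and apply them to the framework. Sect.~\ref{sec:conclusion} compares the result with the original proof. Two further examples are given in App.~\ref{app:examples}, and App.~\ref{app:proofs} contains the complete proofs.

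\section{The DP Framework}\label{sec:dp}

Our notation for term rewriting follows \cite{BN98}. Terms are built from variables and a finite signature $\Sigma$, and all rewrite systems are finite. We write $\NF_\R$ for the set of normal forms of $\R$. A step is \emph{innermost} ($\ito_\R$) if all proper subterms of its redex are in $\NF_\R$. The roots of left-hand sides are the \emph{defined} symbols. Each defined symbol $f$ has a fresh \emph{tuple symbol} $f^\#$, and for $t = f(t_1,\ldots,t_n)$ we call $t^\# = f^\#(t_1,\ldots,t_n)$ a \emph{marked term}. In examples, $\fs{A}$ stands for $\fs{a}^\#$, etc. The multiset $\dpp(r)$ has one element $(r|_\pi)^\#$ for each position $\pi$ of $r$ that carries a defined symbol. The \emph{DPs} of a rule $\ell \to r$ are the pairs $\ell^\# \to t$ with $t \in \dpp(r)$.

\begin{definition}[Chain, iTerm]\label{def:chain}
Let $\mathcal{D}$ be a set of DPs and $\R$ a TRS. An infinite (innermost) \emph{$(\mathcal{D},\R)$-chain} is given by DPs $\ell_i^\# \to t_i \in \mathcal{D}$ and substitutions $\sigma_i$ such that $\ell_i^\#\sigma_i \in \NF_\R$ and $t_i\sigma_i \ito_\R^* \ell_{i+1}^\#\sigma_{i+1}$ for all $i \in \IN$. If there is none, then $(\mathcal{D},\R)$ is \emph{innermost terminating} (iTerm).
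\end{definition}

A \emph{polynomial interpretation} $\Pol$ assigns a polynomial with coefficients in $\IN$ to each function symbol, and thereby a polynomial $\Pol(t)$ to each term $t$. Inequalities between polynomials are meant for all natural values of their variables. Every such interpretation is weakly monotonic. It is \emph{monotonic} if the polynomial of each symbol is strictly increasing in every argument, and \emph{multilinear} if this polynomial has degree at most $1$ in every argument.

\section{Probabilistic Term Rewriting}\label{sec:ptrs}

A \emph{multi-distribution} is a finite multiset $\{p_1:a_1,\ldots,p_k:a_k\}$ with all $p_j > 0$ and $\sum_j p_j = 1$. We abbreviate it by $\{p_j:a_j\}_j$.

\begin{definition}[PTRS, AST, iAST \cite{ADY20,KG23}]\label{def:ptrs}
A \emph{PTRS} $\R$ is a finite set of rules $\ell \to \{p_j:r_j\}_j$, where $\ell$ is not a variable and contains all variables of the $r_j$. If $t|_\pi = \ell\sigma$, then $t \to_\R \{p_j : t[r_j\sigma]_\pi\}_j$. In a \emph{rewrite sequence} $\mu_0,\mu_1,\ldots$ of multi-distributions, $\mu_{n+1}$ results from $\mu_n$ by keeping the entries with normal forms and replacing every other entry $(p:t)$ by the entries $(p \cdot p_j : t_j)$ for some step $t \to_\R \{p_j:t_j\}_j$. The PTRS is \emph{AST} if the total probability of the normal forms in $\mu_n$ tends to $1$ in every rewrite sequence. It is \emph{iAST} if this holds for the sequences that use only innermost steps.
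\end{definition}

We view all computations as random walks down a tree. A \emph{probability tree} is a finitely branching rooted tree where the edges from each inner node to its children $w_1,\ldots,w_k$ carry probabilities $p_1,\ldots,p_k > 0$ with sum $1$. A \emph{run} is a maximal path $v_0,v_1,\ldots$ from the root $v_0$. We use the standard probability measure on runs \cite[Ch.~10]{BK08}, where the probability of visiting a node is the product of the probabilities on the path to it. So almost all runs are finite iff the probabilities of visiting the leaves add up to $1$.

In an (innermost) \emph{rewrite tree}, the nodes are labeled by terms, and each inner node forms an (innermost) $\R$-step with its children. A rewrite sequence unfolds into one such tree per entry of $\mu_0$, whose leaves are the normal forms that are reached. The limit in Def.~\ref{def:ptrs} is the weighted average, over these trees, of the probability of a finite run. Hence, to prove (i)AST it is enough to show that almost all runs of every (innermost) rewrite tree are finite.

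The following lemma is the only quantitative estimate that we need for polynomial interpretations.

\begin{lemma}[Counting Lemma]\label{lem:count}
Let each node $v$ of a probability tree have a value $x_v \in \IN$, let $M$ be a set of inner nodes, and let $q > 0$. Suppose that every inner node $v$ with children $w_j$ and edge probabilities $p_j$ satisfies:
\begin{itemize}
\item[(1)] $x_v \geq \sum_j p_j \cdot x_{w_j}$.
\item[(2)] If $v \in M$, then $x_v > x_{w_j}$ for some $j$ with $p_j \geq q$.
\end{itemize}
Then for $m \geq 1$, the probability of visiting at least $m$ nodes of $M$ is at most $2x_{v_0}/\sqrt{qm}$. In particular, almost all runs visit $M$ only finitely often.
\end{lemma}

This is a version of the proof rule of McIver et al.\ \cite{MMKK18}, on which \cite{KG23} is based as well. Tail bounds of this order are known for supermartingales with bounded differences \cite{HFC18}, and our proof uses a quadratic potential as in standard estimates of hitting times \cite[Ch.~17]{LPW09}. The point is that nodes outside $M$ cause no extra work. Taking all inner nodes for $M$ gives the direct criterion of \cite{KG23}.

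\begin{theorem}[AST via Polynomial Interpretations \cite{KG23}]\label{thm:direct}
Let $\Pol$ be monotonic and multilinear. A PTRS is AST if each of its rules $\ell \to \{p_j:r_j\}_j$ satisfies $\Pol(\ell) \geq \sum_j p_j \cdot \Pol(r_j)$, and $\Pol(\ell) > \Pol(r_j)$ for some $j$.
\end{theorem}

\section{Probabilistic Dependency Pairs}\label{sec:pdp}

Sect.~\ref{sec:trees} recalls chain trees and shows that their definition can be relaxed. Sect.~\ref{sec:threads} presents the thread criterion, from which we derive the processors in Sect.~\ref{sec:procs}.

\subsection{Dependency Tuples and Relaxed Chain Trees}\label{sec:trees}

Def.~\ref{def:dt} and~\ref{def:tree} are those of \cite{KG23}, written with multisets. There, a multiset $\{s_1,\ldots,s_n\}$ is encoded by a term $\fs{c}_n(s_1,\ldots,s_n)$ with a fresh \emph{compound symbol} $\fs{c}_n$, up to the nesting of compound symbols and the order of their arguments.\footnote{Formally, \cite{KG23} also admits arbitrary terms $s_i$ instead of marked ones in the labels of chain trees. Lemma~\ref{lem:general} shows that this yields the same notion of iAST.} By an \emph{element} of a multiset we always mean an occurrence, so equal terms may be different elements.

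\begin{definition}[Dependency Tuple, DP Problem]\label{def:dt}
A \emph{dependency tuple} (DT) has the form $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j$, where $\ell \to \{p_j:r_j\}_j$ is a rule, called the \emph{rule of the DT}, and each $d_j$ is a sub-multiset of $\dpp(r_j)$. For a PTRS $\R$, the set $\DT(\R)$ contains the DT with $d_j = \dpp(r_j)$ for each rule of $\R$. A \emph{DP problem} $(\PP,\SSS)$ consists of a finite set $\PP$ of DTs and a PTRS $\SSS$.
\end{definition}

\begin{definition}[Step, Chain Tree]\label{def:tree}
A \emph{state} is a finite multiset of marked terms. A \emph{step} $A \Rightarrow \{p_j:B_j\}_j$ from a state $A$ uses a rule $\rho = \ell \to \{p_j:r_j\}_j$ and a substitution $\sigma$ such that all proper subterms of $\ell\sigma$ are in $\NF_\SSS$. It selects some elements $s$ of $A$, each with one position $\pi$ where $s|_\pi = \ell\sigma$. These elements are \emph{rewritten}, i.e., replaced by $s[r_j\sigma]_\pi$ in the \emph{outcome} $B_j$. There are two kinds of steps:
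\begin{itemize}
\item[$\bullet$] In an \emph{$\SSS$-step}, we have $\rho \in \SSS$ and at least one element is rewritten.
\item[$\bullet$] In a \emph{$\PP$-step}, $\rho$ is the rule of a DT $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j \in \PP$. One further element $\ell^\#\sigma$ of $A$ is \emph{consumed}, i.e., replaced by the elements of $d_j\sigma$ in $B_j$. If $\rho \notin \SSS$, then no element may be rewritten.
\end{itemize}
All remaining elements are unchanged.

A \emph{$(\PP,\SSS)$-chain tree} is a probability tree labeled by states, where each inner node forms a step with its children and each infinite run contains infinitely many $\PP$-steps. The problem $(\PP,\SSS)$ is \emph{iAST} if almost all runs of every $(\PP,\SSS)$-chain tree are finite.
\end{definition}

We regard the data of the step at each inner node as part of the tree. The difficulty with Def.~\ref{def:tree} is that one no longer has a chain tree after forgetting some elements of the states.

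\begin{example}\label{ex:ab}
Let $\R_{\fs{ab}}$ have the rules $\fs{a} \to \{\half:\fs{f}(\fs{a},\fs{b}),\ \half:\fs{0}\}$ and $\fs{b} \to \{\half:\fs{f}(\fs{b},\fs{b}),\ \half:\fs{0}\}$. Its DTs are
\begin{align*}
\alpha: \quad \langle\fs{A},\fs{a}\rangle &\to \{\half:\langle\{\fs{A},\fs{B}\},\fs{f}(\fs{a},\fs{b})\rangle,\ \half:\langle\emptyset,\fs{0}\rangle\},\\
\beta: \quad \langle\fs{B},\fs{b}\rangle &\to \{\half:\langle\{\fs{B},\fs{B}\},\fs{f}(\fs{b},\fs{b})\rangle,\ \half:\langle\emptyset,\fs{0}\rangle\}.
\end{align*}
To study $\alpha$ on its own, we would like to erase all elements $\fs{B}$ from a chain tree. Then the $\alpha$-steps lose a part of their outcome. The $\beta$-steps become coin tosses that leave the state unchanged, although later choices may depend on them. Moreover, an infinite run may contain just finitely many $\alpha$-steps.
\end{example}

We therefore permit all three effects, and count $\PP$-steps instead of asking whether a run is finite.

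\begin{definition}[Relaxed Tree]\label{def:relaxed}
A \emph{relaxed $(\PP,\SSS)$-tree} is defined like a chain tree, with the following changes:
\begin{itemize}
\item[(1)] The $j$-th child of a node may be labeled by any sub-multiset of the outcome $B_j$.
\item[(2)] There is no condition on infinite runs.
\item[(3)] \emph{Idle steps} $A \Rightarrow \{p_j:A\}_j$ with arbitrary probabilities are allowed.
\end{itemize}
The tree \emph{diverges} if the runs with infinitely many $\PP$-steps have positive probability.
\end{definition}

\begin{lemma}[Relaxation Lemma]\label{lem:relax}
A DP problem $(\PP,\SSS)$ is iAST iff no relaxed $(\PP,\SSS)$-tree diverges.
\end{lemma}

The proof undoes the three changes in turn. For (2), we cut the tree with a geometrically decreasing error, an idea that also underlies the P-Partition Lemma of \cite{KG23}. Idle steps are the ``split-nodes'' of \cite{KG23}. We remove them by the method of conditional expectations \cite{AS16}, i.e., we always continue with a child where an infinite run is most likely.

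For the chain criterion, we replace each term of a rewrite tree by the marked versions of its reducible subterms with defined root. This multiset is also used in \cite{KG23}, and it directly yields a relaxed tree.

\begin{theorem}[Chain Criterion \cite{KG23}]\label{thm:chain}
If $(\DT(\R),\R)$ is iAST, then so is the PTRS $\R$.
\end{theorem}

\subsection{Threads}\label{sec:threads}

In a step $A \Rightarrow \{p_j:B_j\}_j$ of a chain tree, every element $s'$ of $B_j$ stems from a unique element $s$ of $A$. We call $s'$ a \emph{successor} of $s$ and $(s,s')$ a \emph{link}. If $s$ is unchanged, then the link \emph{uses} nothing. If $s$ is rewritten, then it uses the rule $\rho \in \SSS$. If $s$ is consumed and $s' = t\sigma$ for the element $t$ of $d_j$, then it uses the DT of the step and the element $t$. \emph{Descendants} are reached by zero or more links.

\begin{definition}[Thread]\label{def:thread}
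Let $v_0,v_1,\ldots$ be an infinite run of a chain tree. A \emph{thread} of this run \emph{starting at $v_n$} is a sequence $s_n,s_{n+1},\ldots$, where $s_i$ is an element of the state at $v_i$ and $s_{i+1}$ is a successor of $s_i$, such that $s_n$ and infinitely many further $s_i$ are consumed.
\end{definition}

A suffix of a thread that begins with a consumed element is again a thread. Let $\np(\SSS)$ be the TRS of all $\ell \to r_j$ for the rules $\ell \to \{p_j:r_j\}_j \in \SSS$. It has the same normal forms as $\SSS$. Let $\ell_0^\#\sigma_0, \ell_1^\#\sigma_1,\ldots$ be the consumed elements of a thread, and let the link that leaves $\ell_i^\#\sigma_i$ use the DT $\alpha_i$ and its element $t_i$. Then Def.~\ref{def:tree} gives
\begin{equation}\label{eq:thread}
\ell_i^\#\sigma_i \in \NF_\SSS \quad\text{and}\quad t_i\sigma_i \ito_{\np(\SSS)}^* \ell_{i+1}^\#\sigma_{i+1} \qquad\text{for all } i \in \IN.
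\end{equation}
So a thread is an infinite chain in the sense of Def.~\ref{def:chain}. Threads exist by the argument of K\H{o}nig's Lemma, as in the well-foundedness proof for multiset orderings \cite{DM79}.

\begin{lemma}[Existence of Threads]\label{lem:exist}
Every infinite run of a chain tree has a thread.
\end{lemma}

A \emph{restriction} of $(\PP,\SSS)$ is specified by deleting some rules from $\SSS$, some DTs from $\PP$, and some elements from the multisets $d_j$ of the remaining DTs. A link \emph{survives} in the restriction if it uses nothing that was deleted, and a thread survives if all its links do. A property holds for \emph{almost every infinite run} if the infinite runs without it lie in a set of probability $0$.

\begin{theorem}[Thread Criterion]\label{thm:thread}
Let $(\PP_1,\SSS_1),\ldots,(\PP_n,\SSS_n)$ with $n \geq 0$ be restrictions of $(\PP,\SSS)$.
\begin{itemize}
\item[(a)] Suppose that in each $(\PP,\SSS)$-chain tree, almost every infinite run has a thread that survives in some $(\PP_i,\SSS_i)$. If all $(\PP_i,\SSS_i)$ are iAST, then so is $(\PP,\SSS)$.
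\item[(b)] If $(\PP,\SSS)$ is iAST and $\SSS_i = \SSS$, then $(\PP_i,\SSS_i)$ is iAST.
\end{itemize}
\end{theorem}

The thread may depend on the whole run, so it cannot in general be selected step by step. However, there are only countably many nodes where it can start. For each of them, we follow \emph{all} surviving links at once, and obtain a relaxed tree for the restriction.

\begin{example}\label{ex:ab2}
In Ex.~\ref{ex:ab}, a thread that reaches $\fs{B}$ never returns to $\fs{A}$. Hence, every thread has a suffix that uses only $\alpha$ or only $\beta$. By Lemma~\ref{lem:exist} and Thm.~\ref{thm:thread}, we can analyze $(\{\alpha\},\R_{\fs{ab}})$ and $(\{\beta\},\R_{\fs{ab}})$ separately, even though a run may alternate between $\alpha$- and $\beta$-steps forever.
\end{example}

\subsection{The Processors of the Probabilistic DP Framework}\label{sec:procs}

A \emph{processor} maps a DP problem to a finite set of DP problems. It is \emph{sound} if iAST of all the results implies iAST of the input, and \emph{complete} if the converse holds. The five theorems below are those of \cite{KG23}. The first four processors return restrictions, so that Thm.~\ref{thm:thread} applies.

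Let $t$ be an element of a multiset $d_j$ in a DT with left-hand side $\langle\ell_1^\#,\ell_1\rangle$. We say that $t$ \emph{leads to} a DT with left-hand side $\langle\ell_2^\#,\ell_2\rangle$ if $t\sigma_1 \ito_{\np(\SSS)}^* \ell_2^\#\sigma_2$ for some $\sigma_1,\sigma_2$ with $\ell_1^\#\sigma_1, \ell_2^\#\sigma_2 \in \NF_\SSS$. The \emph{dependency graph} of $(\PP,\SSS)$ has the nodes $\PP$, and an edge from $\alpha$ to $\beta$ if some element in $\alpha$ leads to $\beta$. An \emph{SCC} is a maximal non-empty set of nodes within which there is a non-empty path from every node to every node. By \eqref{eq:thread}, threads follow the edges of this graph.

\begin{theorem}[Dependency Graph Processor]\label{thm:dg}
Let $\PP_1,\ldots,\PP_n$ be the SCCs of the dependency graph. Then $\Proc_{\mathtt{DG}}(\PP,\SSS) = \{(\PP_1,\SSS),\ldots,(\PP_n,\SSS)\}$ is sound and complete.
\end{theorem}

The next two processors delete only things that no thread can use.

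\begin{theorem}[Usable Terms Processor]\label{thm:ut}
Let $\PP'$ result from $\PP$ by deleting from each multiset $d_j$ the elements that lead to no DT of $\PP$. Then $\Proc_{\mathtt{UT}}(\PP,\SSS) = \{(\PP',\SSS)\}$ is sound and complete.
\end{theorem}

\begin{theorem}[Usable Rules Processor]\label{thm:ur}
Let $F$ be the least set of function symbols that contains all symbols in the multisets $d_j$ of $\PP$ and, for each rule $\ell \to \{p_j:r_j\}_j \in \SSS$ where the root of $\ell$ is in $F$, all symbols in the $r_j$. The \emph{usable rules} $\mathcal{U}(\PP,\SSS)$ are the rules of $\SSS$ whose left-hand side has its root in $F$. Then $\Proc_{\mathtt{UR}}(\PP,\SSS) = \{(\PP,\mathcal{U}(\PP,\SSS))\}$ is sound.
\end{theorem}

For a multiset $d$ let $\Pol(d) = \sum_{t \in d}\Pol(t)$, which is the $\fs{c}$-additivity required in \cite{KG23}. In the following theorem, Lemma~\ref{lem:count} shows that almost all runs use $\PP_>$ only finitely often. So their threads eventually avoid $\PP_>$.

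\begin{theorem}[Reduction Pair Processor]\label{thm:rp}
Let $\Pol$ be a multilinear interpretation of $\Sigma$ and the tuple symbols, and let $\PP = \PP_\geq \uplus \PP_>$. Assume:
\begin{itemize}
\item[(1)] $\Pol(\ell) \geq \sum_j p_j \cdot \Pol(r_j)$ for all $\ell \to \{p_j:r_j\}_j \in \SSS$.
\item[(2)] $\Pol(\ell^\#) \geq \sum_j p_j \cdot \Pol(d_j)$ for all $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j \in \PP$.
\item[(3)] Each such DT in $\PP_>$ has an index $j$ with $\Pol(\ell^\#) > \Pol(d_j)$ and, if the rule of the DT is in $\SSS$, also $\Pol(\ell) \geq \Pol(r_j)$.
\end{itemize}
Then $\Proc_{\mathtt{RP}}(\PP,\SSS) = \{(\PP_\geq,\SSS)\}$ is sound and complete.
\end{theorem}

Finally, let $\np(\PP)$ consist of all DPs $\ell^\# \to t$ where $t \in d_j$ for some DT $\langle \ell^\#,\ell\rangle \to \{p_j : \langle d_j,r_j\rangle\}_j \in \PP$. The last processor reflects that threads are ordinary chains.

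\begin{theorem}[Probability Removal Processor]\label{thm:pr}
Let all multi-distributions in $\PP$ and $\SSS$ have a single entry. Then $(\PP,\SSS)$ is iAST iff $(\np(\PP),\np(\SSS))$ is iTerm. In that case, $\Proc_{\mathtt{PR}}(\PP,\SSS) = \emptyset$ is therefore sound and complete.
\end{theorem}

\section{Conclusion and Comparison}\label{sec:conclusion}

We proved the chain criterion, the five processors, and the direct criterion of \cite{KG23}. The Relaxation Lemma and the thread criterion take over the role of the P-Partition, Splitting, and Starting Lemma. In particular, one greedy choice replaces the auxiliary tree of finite chain trees in the proof of the Splitting Lemma, and a countable union replaces the induction in the Starting Lemma. One relabeling serves four processors, and there is no induction over the dependency graph. A single potential function replaces the two five-step proofs for polynomial interpretations, including the witness sets. What remains for each processor is essentially its non-probabilistic proof.

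The thread criterion can also be used for any further processor that only deletes parts of a DP problem. We have not treated the annotated DPs of \cite{KDG24,KG24,KG25}. It would be interesting to see whether threads also shorten the proofs for their transformational processors and for full rewriting.

\begin{thebibliography}{99}
\bibitem{AS16} Alon, N., Spencer, J.H.: The Probabilistic Method. Wiley, 4th edn. (2016)
\bibitem{AG00} Arts, T., Giesl, J.: Termination of term rewriting using dependency pairs. Theor. Comput. Sci. \textbf{236}, 133--178 (2000)
\bibitem{ADY20} Avanzini, M., Dal Lago, U., Yamada, A.: On probabilistic term rewriting. Sci. Comput. Program. \textbf{185} (2020)
\bibitem{BN98} Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University Press (1998)
\bibitem{BK08} Baier, C., Katoen, J.-P.: Principles of Model Checking. MIT Press (2008)
\bibitem{BG05} Bournez, O., Garnier, F.: Proving positive almost-sure termination. In: Proc. RTA~'05. LNCS 3467 (2005)
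\bibitem{BK02} Bournez, O., Kirchner, C.: Probabilistic rewrite strategies. Applications to ELAN. In: Proc. RTA~'02. LNCS 2378 (2002)
\bibitem{DM79} Dershowitz, N., Manna, Z.: Proving termination with multiset orderings. Commun. ACM \textbf{22}(8), 465--476 (1979)
\bibitem{GTSF06} Giesl, J., Thiemann, R., Schneider-Kamp, P., Falke, S.: Mechanizing and improving dependency pairs. J. Autom. Reason. \textbf{37}(3), 155--203 (2006)
\bibitem{HFC18} Huang, M., Fu, H., Chatterjee, K.: New approaches for almost-sure termination of probabilistic programs. In: Proc. APLAS~'18 (2018). arXiv:1806.06683
\bibitem{KDG24} Kassing, J.-C., Dollase, S., Giesl, J.: A complete dependency pair framework for almost-sure innermost termination of probabilistic term rewriting. In: Proc. FLOPS~'24 (2024). Version with proofs: arXiv:2309.00344
\bibitem{KG23} Kassing, J.-C., Giesl, J.: Proving almost-sure innermost termination of probabilistic term rewriting using dependency pairs. In: Proc. CADE~'23 (2023). Version with proofs: arXiv:2305.11741
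\bibitem{KG24} Kassing, J.-C., Giesl, J.: Annotated dependency pairs for full almost-sure termination of probabilistic term rewriting (2024). arXiv:2408.06768
\bibitem{KG25} Kassing, J.-C., Giesl, J.: The annotated dependency pair framework for almost-sure termination of probabilistic term rewriting. Sci. Comput. Program. Also arXiv:2412.20220
\bibitem{LPW09} Levin, D.A., Peres, Y., Wilmer, E.L.: Markov Chains and Mixing Times. American Mathematical Society (2009)
\bibitem{MMKK18} McIver, A., Morgan, C., Kaminski, B.L., Katoen, J.-P.: A new proof rule for almost-sure termination. Proc. ACM Program. Lang. \textbf{2}(POPL), 33:1--33:28 (2018)
\bibitem{NEG13} Noschinski, L., Emmes, F., Giesl, J.: Analyzing innermost runtime complexity of term rewriting by dependency pairs. J. Autom. Reason. \textbf{51}(1), 27--56 (2013)
\end{thebibliography}

\appendix
\renewcommand{\theHsection}{appendix.\Alph{section}}

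\section*{Appendix}

App.~\ref{app:examples} illustrates two details of the thread criterion, and App.~\ref{app:proofs} proves all statements in the order in which they appeared.

\section{Examples}\label{app:examples}

\subsection{Threads With Probability Zero}

For $\beta$ from Ex.~\ref{ex:ab}, the problem $(\{\beta\},\emptyset)$ has chain trees with infinite runs, and each of their threads uses $\beta$. Nevertheless, Thm.~\ref{thm:rp} deletes $\beta$ with $\Pol(\fs{B}) = 1$. So it is important that Thm.~\ref{thm:thread} only asks for a surviving thread in \emph{almost} every infinite run.

\subsection{Equal Terms Are Different Elements}

Consider the DT $\langle\fs{G},\fs{g}\rangle \to \{\half:\langle\{\fs{G},\fs{G},\fs{G}\},\fs{h}(\fs{g},\fs{g},\fs{g})\rangle,\ \half:\langle\emptyset,\fs{0}\rangle\}$ with $\SSS = \emptyset$, following an example of \cite{KG23}. This problem is not iAST, since the size of the state performs a random walk with positive drift. After deleting one of the three elements $\fs{G}$, it is iAST. Although $\np(\PP)$ stays the same, this does not contradict Thm.~\ref{thm:thread}: a thread only survives if it avoids the particular element that was deleted.

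\section{Proofs}\label{app:proofs}

We use the following observation twice. Let real numbers $\Phi_v$ on the nodes of a probability tree satisfy $\Phi_v \leq \sum_j p_j \cdot \Phi_{w_j}$ at every inner node $v$. Let $v_n$ be the node of a random run at depth $n$, or its leaf if the run ends earlier. Then induction on $n$ gives
\begin{equation}\label{eq:average}
\Phi_{v_0} \leq \mathbb{E}(\Phi_{v_n}) \qquad \text{for all } n \in \IN.
\end{equation}

\begin{proofof}{Lemma~\ref{lem:count} (Counting Lemma)}
Let $m_v$ be the number of nodes of $M$ strictly above $v$, and define
\[
N = \sqrt{qm}, \qquad g(x) = \bigl(\max(N-x,0)\bigr)^2, \qquad \Phi_v = \max\bigl(g(x_v) - q \cdot m_v,\ 0\bigr).
\]
We show $\Phi_v \leq \sum_j p_j \cdot \Phi_{w_j}$ for each inner node $v$. If $x_v \geq N$, then $\Phi_v = 0$ and this is clear. Otherwise, the convexity of $g$ gives
\[
g(y) \;\geq\; g(x_v) + 2(N-x_v)(x_v-y) \qquad \text{for all } y,
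\]
and for $y \leq x_v$ the two sides differ by exactly $(x_v-y)^2$. Average this over $y = x_{w_j}$. By (1) we get $\sum_j p_j \cdot g(x_{w_j}) \geq g(x_v)$, and for $v \in M$, (2) improves the bound to $g(x_v) + q$. Since $m_{w_j} = m_v + 1$ for $v \in M$ and $m_{w_j} = m_v$ otherwise, in both cases $\sum_j p_j \cdot \Phi_{w_j} \geq g(x_v) - q \cdot m_v$. The sum is also non-negative, so it is at least $\Phi_v$.

We always have $\Phi_v \leq N^2$, and $\Phi_v = 0$ if $m_v \geq m$. Thus, \eqref{eq:average} yields
\[
N^2 - 2N x_{v_0} \;\leq\; g(x_{v_0}) \;=\; \Phi_{v_0} \;\leq\; N^2 \cdot \bigl(1 - \Pr(m_{v_n} \geq m)\bigr).
\]
Hence $\Pr(m_{v_n} \geq m) \leq 2x_{v_0}/N$. The first claim follows for $n \to \infty$, and then the second for $m \to \infty$.
\end{proofof}

For a multilinear interpretation, let $\val(t) \in \IN$ be the value of $\Pol(t)$ when all variables are $0$. Since $\val(t\sigma)$ is the value of $\Pol(t)$ when each variable $x$ is $\val(x\sigma)$, inequalities between interpretations carry over to the values of all instances. Moreover, for each term $s$ and each position $\pi$ of $s$ there are $a,b \in \IN$ with
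\begin{equation}\label{eq:affine}
\val(s[u]_\pi) = a + b \cdot \val(u) \qquad \text{for all terms } u.
\end{equation}
Indeed, a multilinear polynomial is affine when all arguments but one are fixed, and compositions of affine maps are affine. If $\Pol$ is monotonic, then $b \geq 1$.

\begin{proofof}{Thm.~\ref{thm:direct} (Polynomial Interpretations)}
In a rewrite tree, give each node with the term $t$ the value $\val(t)$. By \eqref{eq:affine}, a step leads from the value $a + b \cdot \val(\ell\sigma)$ to the values $a + b \cdot \val(r_j\sigma)$, where $b \geq 1$. So Lemma~\ref{lem:count} applies if $M$ is the set of all inner nodes and $q > 0$ is a lower bound on the probabilities in the rules. Hence, almost all runs are finite.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:relax} (Relaxation Lemma)}
A chain tree whose infinite runs have positive probability is a diverging relaxed tree. Conversely, take a relaxed tree where the set $D$ of runs with infinitely many $\PP$-steps has probability $c > 0$. We turn it into a chain tree whose infinite runs have probability at least $c/2$.

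\smallskip\noindent
\emph{1. We restore the omitted elements.} If $A \Rightarrow \{p_j:B_j\}_j$ is a $\PP$-step, an $\SSS$-step, or an idle step, then $A \uplus C \Rightarrow \{p_j : B_j \uplus C\}_j$ is a step of the same kind for every state $C$. So starting at the root, we can carry all omitted elements along unchanged. Afterwards, each child is labeled by the full outcome of its step.

\smallskip\noindent
\emph{2. We cut off runs whose $\PP$-steps come too late.} For $m \geq 1$, let $D_{m,n}$ be the set of runs in $D$ with fewer than $m$ $\PP$-steps among their first $n$ steps. For $n \to \infty$ these sets decrease to $\emptyset$, so there is an $n_m$ with $\Pr(D_{m,n_m}) \leq c/2^{m+1}$. For all $m$, turn each node at depth $n_m$ that is reached with fewer than $m$ $\PP$-steps into a leaf. Now every infinite run has infinitely many $\PP$-steps. The runs in $D \setminus \bigcup_m D_{m,n_m}$ are not cut, so the infinite runs have probability at least $c/2$.

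\smallskip\noindent
\emph{3. We remove the idle steps.} In the tree obtained so far, let $h_v$ be the probability that a run is infinite, given that it visits $v$. Then $h_{v_0} \geq c/2$, $h_v = 0$ at leaves, and $h_v = \sum_j p_j \cdot h_{w_j}$ at inner nodes. At each idle step, keep only one child $w_j$ with maximal $h_{w_j}$, together with its subtree, and give its edge the probability $1$. In the new tree, the same numbers satisfy $h_v \leq \sum_j p_j \cdot h_{w_j}$. They are at most $1$ and still vanish at all leaves. So by \eqref{eq:average}, in the new tree we have
\[
\Pr(v_n \text{ is an inner node}) \;\geq\; \mathbb{E}(h_{v_n}) \;\geq\; c/2 \qquad \text{for all } n.
\]
Thus, its infinite runs have probability at least $c/2$. Each of them still has infinitely many $\PP$-steps, so every sequence of consecutive idle steps is finite. An idle step is now a single edge between equal states. Contracting these edges gives the desired chain tree.
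\end{proofof}

\begin{proofof}{Thm.~\ref{thm:chain} (Chain Criterion)}
For a term $t$, let the state $A(t)$ have one element $(t|_\tau)^\#$ for each position $\tau$ where $t|_\tau$ has a defined root and is not in $\NF_\R$. Consider an innermost step from $t$ to the terms $t_j = t[r_j\sigma]_\pi$, where $t|_\pi = \ell\sigma$. The DT of its rule gives a step $A(t) \Rightarrow \{p_j:B_j\}_j$ which consumes the element for $\pi$ and rewrites this occurrence of $\ell\sigma$ in the elements for all positions strictly above $\pi$. To see that $A(t_j) \subseteq B_j$, let $\tau$ be a position that contributes to $A(t_j)$.
\begin{itemize}
\item[$\bullet$] If $\tau$ is parallel to $\pi$, then it contributes the same term to $A(t)$, and this element is unchanged.
\item[$\bullet$] If $\tau$ is strictly above $\pi$, then $t|_\tau$ has the same root as $t_j|_\tau$ and contains the redex. So $\tau$ contributes to $A(t)$, and its element is rewritten to $(t_j|_\tau)^\#$.
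\item[$\bullet$] If $\tau = \pi.\chi$, then $\chi$ is a non-variable position of $r_j$, because $\sigma$ maps the variables of $\ell$ to normal forms. So $(t_j|_\tau)^\#$ is the element of $\dpp(r_j)\sigma$ for $\chi$.
\end{itemize}
Different positions $\tau$ yield different elements of $B_j$, which proves the inclusion.

So replacing each label $t$ of an innermost rewrite tree by $A(t)$ gives a relaxed $(\DT(\R),\R)$-tree that has only $\DT(\R)$-steps. By Lemma~\ref{lem:relax} it does not diverge, i.e., almost all its runs are finite.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:exist} (Existence of Threads)}
Consider only the states on the given run, and call an element \emph{productive} if infinitely many of its descendants are consumed. The run has infinitely many $\PP$-steps, and every element descends from one of the finitely many elements at the root. So some element $s_0$ at the root is productive. A productive element has finitely many successors, so one of them is productive. We obtain a sequence $s_0,s_1,\ldots$ of productive elements, each a successor of the previous one.

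An element that is not consumed has exactly one successor. So if no $s_i$ with $i \geq n$ were consumed, then these $s_i$ would be the only descendants of $s_n$, and $s_n$ would not be productive. Hence, infinitely many $s_i$ are consumed, and the first of them starts a thread.
\end{proofof}

\begin{proofof}{Thm.~\ref{thm:thread} (Thread Criterion)}
(a) Take a $(\PP,\SSS)$-chain tree. Fix an index $i$ and a node $v$ with a $\PP$-step, and let $s$ be the element consumed at $v$. In the subtree with root $v$, call an element \emph{kept} if it is reached from $s$ by zero or more links that survive in $(\PP_i,\SSS_i)$. Let $\TT_{v,i}$ be this subtree, where each node $w$ is labeled by the multiset $K_w$ of its kept elements.

We claim that $\TT_{v,i}$ is a relaxed $(\PP_i,\SSS_i)$-tree. Let the original step at a node $w$ use the rule $\rho = \ell \to \{p_j:r_j\}_j$ and the substitution $\sigma$. The proper subterms of $\ell\sigma$ are in $\NF_\SSS \subseteq \NF_{\SSS_i}$. Using $\rho$ and $\sigma$, we do the following on $K_w$:
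\begin{itemize}
\item[$\bullet$] If the original step consumes a kept element and its DT was not deleted, then we consume this element with the version of the DT in $\PP_i$.
\item[$\bullet$] If $\rho \in \SSS_i$, then we rewrite the kept elements that the original step rewrites, at the same positions.
\end{itemize}
All other elements of $K_w$ are unchanged. If something is consumed, this is a $\PP_i$-step. Otherwise, it is an $\SSS_i$-step or an idle step, depending on whether something is rewritten. It has the probabilities $p_j$ and reproduces every surviving link that leaves $K_w$. So its $j$-th outcome contains $K_{w_j}$, which proves the claim.

By Lemma~\ref{lem:relax}, $\TT_{v,i}$ does not diverge. If a run has a thread that starts at $v$ and survives in $(\PP_i,\SSS_i)$, then all elements of this thread are kept, so the run passes infinitely many $\PP_i$-steps of $\TT_{v,i}$. Hence, these runs lie in a set of probability $0$. There are countably many pairs $(v,i)$, and by assumption they cover almost every infinite run. So almost all runs are finite.

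\smallskip
(b) Every relaxed $(\PP_i,\SSS)$-tree is a relaxed $(\PP,\SSS)$-tree: use the original DTs and omit the instances of the deleted elements. So the claim follows from Lemma~\ref{lem:relax}.
\end{proofof}

The completeness claims in Thm.~\ref{thm:dg}, \ref{thm:ut}, and \ref{thm:rp} are instances of Thm.~\ref{thm:thread}(b). For soundness in Thm.~\ref{thm:dg}--\ref{thm:rp}, we check the hypothesis of Thm.~\ref{thm:thread}(a). So take an infinite run of a $(\PP,\SSS)$-chain tree. It has a thread by Lemma~\ref{lem:exist}, for which we use the notation of \eqref{eq:thread}.

\begin{proofof}{Thm.~\ref{thm:dg} (Dependency Graph Processor)}
By \eqref{eq:thread}, $\alpha_0,\alpha_1,\ldots$ is a path in the finite dependency graph. From some point on, it only visits nodes that it visits infinitely often, and these lie in one SCC. The corresponding suffix of the thread survives in the problem for this SCC.
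\end{proofof}

\begin{proofof}{Thm.~\ref{thm:ut} (Usable Terms Processor)}
By \eqref{eq:thread}, each $t_i$ leads to $\alpha_{i+1}$. So no $t_i$ is deleted and the thread survives.
\end{proofof}

\begin{proofof}{Thm.~\ref{thm:ur} (Usable Rules Processor)}
Call a term \emph{good} if each of its subterms outside $\NF_\SSS$ has its root in $F$. Each $t_i\sigma_i$ is good, since the symbols of $t_i$ are in $F$, and its variables occur in $\ell_i$ and are therefore mapped to normal forms. An innermost step on a good term uses a usable rule, as its redex is not in $\NF_\SSS$. Its results are good again: the symbols above the redex are in $F$, the subterms parallel to it are unchanged, and the inserted term $r_j\sigma$ consists of symbols from $F$ on top of normal forms. So all rules used by the thread are usable, and it survives.
\end{proofof}

\begin{proofof}{Thm.~\ref{thm:rp} (Reduction Pair Processor)}
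Give each node with the state $A$ the value $\sum_{s \in A}\val(s)$. By \eqref{eq:affine}, passing from a node to its $j$-th child lowers the value by
\[
b \cdot \bigl(\val(\ell\sigma) - \val(r_j\sigma)\bigr) \;+\; \Bigl(\val(\ell^\#\sigma) - \sum\nolimits_{t \in d_j}\val(t\sigma)\Bigr),
\]
where the second summand is only present for $\PP$-steps. Here, $b \in \IN$ is the sum of the factors in \eqref{eq:affine} for all rewritten elements. So $b$ does not depend on $j$, and $b = 0$ if the rule of the step is not in $\SSS$. By (1) and (2), the average of this expression is non-negative. For a step with a DT from $\PP_>$, it is positive for the index $j$ from (3). So Lemma~\ref{lem:count} applies if $M$ is the set of nodes with $\PP_>$-steps and $q > 0$ is a lower bound on the probabilities in $\PP$. Hence, almost every infinite run has only finitely many $\PP_>$-steps. Then a suffix of its thread survives in $(\PP_\geq,\SSS)$.
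\end{proofof}

\begin{proofof}{Thm.~\ref{thm:pr} (Probability Removal Processor)}
If $(\PP,\SSS)$ is not iAST, then some chain tree has an infinite run. By Lemma~\ref{lem:exist} and \eqref{eq:thread}, there is an infinite $(\np(\PP),\np(\SSS))$-chain.

Conversely, write such a chain as a sequence of single steps, and regard its terms as states with one element. All multi-distributions have a single entry. So each step with $\np(\SSS)$ is an $\SSS$-step, and each step with $\np(\PP)$ is a $\PP$-step where all but one element of the outcome are omitted. This is a relaxed tree whose only run has infinitely many $\PP$-steps. By Lemma~\ref{lem:relax}, $(\PP,\SSS)$ is not iAST.
\end{proofof}

It remains to justify that our states contain only marked terms. Read literally, the definitions of \cite{KG23} allow \emph{general states}. Their elements are arbitrary terms with a non-compound root, and may contain tuple and compound symbols below it. Steps are as in Def.~\ref{def:tree}, except that an element which is rewritten to a term with a compound root is then \emph{flattened} into the multiset that this term encodes.

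\begin{lemma}[General States]\label{lem:general}
Allowing general states in chain trees does not change which DP problems are iAST.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:general}}
Every state is a general state. So it suffices to take a problem $(\PP,\SSS)$ that is iAST according to Def.~\ref{def:tree} and a chain tree with general states, and to show that almost all its runs are finite. We repeat the proofs of Lemma~\ref{lem:exist} and of Thm.~\ref{thm:thread}(a), with $n = 1$ and nothing deleted. Each needs one addition. Recall that tuple and compound symbols are fresh, so they occur neither in $\SSS$ nor in the rules of DTs.

In Lemma~\ref{lem:exist}, a flattened element may have several successors without being consumed. However, rewriting does not increase the nesting depth of compound symbols in a term, and flattening decreases it. So if no $s_i$ with $i \geq n$ is consumed, then only finitely many of them are flattened. After increasing $n$, we get the same contradiction as before.

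In Thm.~\ref{thm:thread}(a), the tree $\TT_{v,1}$ starts with a single element $\ell^\#\sigma \in \NF_\SSS$. All its descendants have a tuple symbol as root, so none of them is flattened. Consider the maximal proper subterms of $\ell^\#\sigma$ whose root is a tuple or compound symbol. They are normal forms and can only be matched inside the instances of variables, so steps merely copy or erase them. In all elements of $\TT_{v,1}$, replace the maximal proper subterms with such a root by fresh variables, using the same variable exactly for equal terms. This preserves all matchings used in the steps. It also preserves normal forms, since the old terms are instances of the new ones. The result is a relaxed tree in the sense of Def.~\ref{def:relaxed}, which does not diverge by Lemma~\ref{lem:relax}. The rest of the proof is unchanged.
\end{proofof}

\end{document}
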